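\documentclass[a4paper,twoside]{amsart}
\usepackage{amssymb}
\usepackage[pdfstartview=FitH]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand*{\Int}{\mathbb{Z}}
\newcommand*{\Rat}{\mathbb{Q}}
\newcommand*{\FF}{\mathbb{F}}
\newcommand*{\Qbar}{\overline{\mathbb{Q}}_p}
\newcommand*{\gpi}{\overline{\pi}}
\newcommand*{\Frob}{\mathfrak{F}}
\newcommand*{\lie}{\mathfrak{g}}
\newcommand*{\OO}{\mathcal{O}}
\newcommand*{\BB}{\mathcal{B}}
\newcommand*{\eps}{\varepsilon}
\newcommand*{\talg}[1]{{#1}\langle T\rangle}
\DeclareMathOperator{\HF}{H}
\DeclareMathOperator{\ZF}{Z}
\DeclareMathOperator{\RDer}{R}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
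\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\cores}{cor}

\begin{document}

\title[Prescribing unit $L$-functions]{Prescribing the unit $L$-functions of $p$-adic Lie coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth affine variety over a finite field of characteristic $p$ and let $G$ be a compact $p$-adic Lie group. We prove a converse to the theorem of Emerton and Kisin: after an arbitrarily small deformation of a geometrically connected $G$-covering of $X$, the unit $L$-functions of countably many irreducible representations with infinite image can be prescribed at will, up to polynomial factors. We also show that every $p$-adic representation of $\pi_1(X)$ is a limit of representations with open geometric image for which all Artin twists of all tensor constructions have rational $L$-functions. Over a curve, rationality can be achieved for all continuous representations of $G$ at once if and only if the Lie algebra of $G$ is perfect. As applications, Katz's meromorphy conjecture holds on a dense set and fails generically, and Milne's special value formula has no extension to general $p$-adic sheaves, even to those with rational $L$-functions.
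\end{abstract}

\maketitle

Let $\FF$ be the finite field with $q=p^v$ elements and let $X$ be a smooth, affine, geometrically connected $\FF$-scheme of positive dimension. We write $\pi$ for its fundamental group and $\gpi\subset\pi$ for its geometric fundamental group. A representation will always be continuous and of finite dimension over $\Qbar$; an Artin representation is one with finite image. The $L$-function of a representation $W$ of $\pi$ factors as
$$
L(W,T)=Q(W,T)\prod_i\det\big(1-\Frob T\mid \HF^i_c(X_{\overline{\FF}},W)\big)^{(-1)^{i+1}},
$$
with $\Frob$ the geometric Frobenius. We call $Q(W,T)$ the unit $L$-function of $W$. Katz \cite{Katz} conjectured that $Q(W,T)$ has neither zeros nor poles on the closed unit disc, and that it is meromorphic everywhere.

The first assertion is a theorem of Emerton and Kisin \cite{EK}: $Q(W,T)$ is a unit in the Tate algebra $\talg{E}$, where $E$ is the field of traces of $W$. Witte \cite{Witte} showed that, as $W$ runs through the representations of the group $G$ of a $p$-adic Lie covering, these units are the specialisations of a single element of $\widehat{\mathrm{K}}_1(\talg{\Int_p[[G]]})$, and he deduced a noncommutative Iwasawa main conjecture. These results concern the closed unit disc only. At the end of \cite{Witte} the problem is raised of describing the values at the Tate twists in the manner of Milne \cite{Milne}, and the points $T=q^{-r}$ with $r\geq1$ lie outside this disc.

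What is known outside the disc depends on additional structure. If $X$ is a curve and $W$ has finite local monodromy, then $W$ is overconvergent \cite{Tsuzuki} and $L(W,T)$ is rational. On a torus, Dwork's trace formula gives rationality if $W$ has a Frobenius matrix consisting of Laurent polynomials, but it does not give rationality for the Artin twists of $W$. Decay conditions on the Frobenius matrix give meromorphy on a larger disc \cite{DS}. Unit root $L$-functions of geometric origin are meromorphic \cite{WanDwork}, although not rational in general \cite{LiuWan}. On the other hand, Wan \cite{WanKatz} disproved the meromorphy conjecture by explicit examples. Formulas for the values at Tate twists are available for crystalline coefficients subject to conditions at the boundary; see for instance \cite{BT}, \cite{Kato}, \cite{Mondal}.

We determine which behaviour outside the unit disc is possible. The answer is that the theorem of Emerton and Kisin is the only restriction, even if one considers countably many representations simultaneously and fixes the covering to any finite precision. Let $G$ be a compact $p$-adic Lie group of positive dimension and equip $\Hom(\pi,G)$ with the topology of uniform convergence. We let $\Sigma\subset\Hom(\pi,G)$ denote the set of $\rho$ with $\rho(\gpi)=G$.

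\begin{thm}[see Thm.~\ref{thm:prescribed}]\label{thm:A}
Let $V_1,V_2,\dots$ be irreducible representations of $G$ with infinite image, no two of which are conjugate over $\Rat_p$. Let $E_i$ be the field of traces of $V_i$ and let $u_i\in\talg{E_i}^\times$ be arbitrary with $u_i(0)=1$. Then the set of $\rho\in\Sigma$ such that
$$
Q(V_i\circ\rho,T)\in u_i(T)\cdot E_i[T]\qquad\text{for all $i$}
$$
is dense in $\Sigma$.
\end{thm}

The same method treats all Artin twists at once.

\begin{thm}[see Thm.~\ref{thm:rational}]\label{thm:B}
Let $\mathcal{V}$ be a countable set of representations of $G$. The homomorphisms $\rho$ with the following properties are dense in $\Hom(\pi,G)$.
\begin{enumerate}
\item The group $\rho(\gpi)$ is open in $G$. If $X$ is a curve, then $\rho$ has infinite local monodromy at some point at infinity.
\item $L((V\circ\rho)\otimes\tau,T)$ is rational for every $V\in\mathcal{V}$ and every Artin representation $\tau$ of $\pi$. If $X$ is a curve, $\tau$ may be any Artin representation of the absolute Galois group of its function field.
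\end{enumerate}
\end{thm}

For example, one may take $G=\GL_n(\Int_p)$ and let $\mathcal{V}$ consist of all algebraic representations. Thus the rationality of the $L$-functions of all tensor constructions on all finite coverings does not imply overconvergence. In Section~\ref{sec:applications} we deduce the following.

\begin{thm}\label{thm:C}
Assume that $\Sigma$ is not empty and let $V$ be an irreducible representation of $G$ with infinite image.
\begin{enumerate}
\item For all $\rho$ outside a meagre subset of $\Sigma$, the function $L(V\circ\rho,T)$ is not meromorphic on any disc of radius greater than $1$.
\item Let $m\geq1$. For a dense set of $\rho\in\Sigma$, the function $L(V\circ\rho,T)$ is rational and vanishes to order at least $m$ at each of $q^{-1},\dots,q^{-m}$.
\item Let $X$ be a curve. There exists $\rho\in\Sigma$ such that $L(V'\circ\rho,T)$ is rational for every representation $V'$ of $G$ if and only if $\Lie G=[\Lie G,\Lie G]$. In this case, such $\rho$ are dense in $\Sigma$.
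\end{enumerate}
\end{thm}

Part (2) shows that a formula of Milne's type cannot hold for all $p$-adic sheaves with rational $L$-function; see Remark~\ref{rem:Milne}.

The proof regards $\rho\mapsto Q(V\circ\rho,T)$ as a nonlinear map into a Banach algebra. The central point is that its derivative has a cokernel of finite dimension (Prop.~\ref{prop:cokernel}). It is elementary that any finite number of high coefficients can be moved independently, but this alone does not suffice, because every such move disturbs the later coefficients. We use Fulton's fixed point formula \cite{Fulton} to show that, modulo $p$, the $n$-th coefficient can be moved in such a way that the disturbance is periodic beyond degree $n+O(1)$. Newton's method then applies, since $\pi$ has cohomological $p$-dimension at most one. The latter fact, for function fields, is also an essential input in \cite{Witte}. The idea of imposing countably many conditions on a Galois representation by successive corrections with cocycles is borrowed from Khare, Larsen, and Ramakrishna \cite{KLR}.

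\section{Preliminaries on \texorpdfstring{$p$}{p}-adic Lie coverings}\label{sec:prelim}

For a closed point $x$ we write $\Frob_x$ for a geometric Frobenius element. We normalise the degree map $\deg\colon\pi\to\widehat{\Int}$ by $\deg\Frob_x=\deg x$.

Choose an $\Ad(G)$-stable lattice $\lie\subset\Lie G$ with $[\lie,\lie]\subset p^2\lie$ which the exponential identifies with an open normal uniform subgroup of $G$, and set $G_k=\exp(p^k\lie)$. The group $G_k$ is torsionfree, its Frattini subgroup is $G_{k+1}$, and $\xi\mapsto\exp(p^k\xi)$ induces an isomorphism of $G$-modules $\lie/p^k\lie\cong G_k/G_{2k}$ \cite[Ch.~4, 8, 9]{DDMS}. We are free to replace $\lie$ by $p^a\lie$ for any $a\geq 0$.

Note that a closed subgroup $S\subset G$ with $SG_{k+1}\supset G_k$ contains $G_k$. In particular, $\Sigma$ is open and closed in the complete metrisable space $\Hom(\pi,G)$.

For $\rho\in\Hom(\pi,G)$ we let $Z(\rho)=\ZF^1(\pi,\lie)$ denote the module of continuous cocycles for the action $\Ad\circ\rho$. It is the unit ball of the Banach space $Z(\rho)[1/p]$.

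\begin{lem}\label{lem:lifting}\
\begin{enumerate}
\item Every continuous homomorphism $\pi\to G/G_k$ lifts to $G$, and the map $Z(\rho)\to\ZF^1(\pi,\lie/p^k\lie)$ is surjective.
\item Let $M$ be a finite $\FF_p[\pi]$-module and let $x_1,\dots,x_m$ be distinct closed points of $X$. Then evaluation at the $\Frob_{x_i}$ maps $\HF^1(\pi,M)$ onto $\bigoplus_i M/(\Frob_{x_i}-1)M$.
\end{enumerate}
\end{lem}
\begin{proof}
On a noetherian affine scheme of characteristic $p$, every $p$-torsion \'etale sheaf has vanishing cohomology in degrees $\geq2$ \cite[Exp.~X, Thm.~5.1]{SGA4}. Since $\HF^2(\pi,M)$ injects into $\HF^2(X,M)$, it vanishes. We obtain (1) by lifting one step at a time. For (2), apply the vanishing theorem to the extension by zero of $M$ from the complement of the $x_i$.
\end{proof}

Let $c\in Z(\rho)$ and $k\geq1$. The map $\gamma\mapsto\exp(p^kc(\gamma))\rho(\gamma)$ is a homomorphism modulo $G_{2k}$. Hence there exists $\rho'\in\Hom(\pi,G)$ with
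\begin{equation}\label{eqn:modification}
\rho'(\gamma)\equiv\exp(p^kc(\gamma))\rho(\gamma)\pmod{G_{2k}}\qquad\text{for all $\gamma\in\pi$.}
\end{equation}

\begin{lem}\label{lem:large image}
Let $\rho_0\in\Hom(\pi,G)$ and $k\geq1$. There exists $\rho\equiv\rho_0\pmod{G_k}$ such that $\rho(\gpi)\supset G_k$ and such that, if $X$ is a curve, the image of some inertia group at infinity meets $G_k\setminus G_{k+1}$. Both properties depend only on $\rho$ modulo $G_{k+1}$.
\end{lem}
\begin{proof}
Let $Y\to X$ be the Galois covering cut out by $\rho_0$ modulo $G_{k+1}$, and let $\xi_1,\dots,\xi_m$ be a basis of $\lie/p\lie$. By the Chebotarev density theorem there are distinct closed points $x_0,\dots,x_m$ of equal degree which split completely in $Y$. By Lemma~\ref{lem:lifting}(2) there is a class $c\in\HF^1(\pi,\lie/p\lie)$ with $c(\Frob_{x_0})=0$ and $c(\Frob_{x_i})=\xi_i$ for $i\geq1$. Using further split points, we see that there are infinitely many such classes.

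Restriction to $\pi_1(Y)$ has finite kernel. If $X$ is a curve, only finitely many homomorphisms $\pi_1(Y)\to\lie/p\lie$ are unramified at infinity, so we may choose $c$ such that its restriction is ramified at some point at infinity.

Lift $c$ to $Z(\rho_0)$ and define $\rho$ by \eqref{eqn:modification}. The elements $\Frob_{x_i}\Frob_{x_0}^{-1}$ lie in $\gpi$, and their images lie in $G_k$ and generate $G_k/G_{k+1}$. All assertions follow.
\end{proof}

Taking $\rho_0$ trivial, we see that $\Sigma$ is not empty if $G$ is replaced by $G_k$.

\section{On twisted sums modulo \texorpdfstring{$p$}{p}}\label{sec:sums}

In this section we fix a dense affine open $U\subset X$ and a connected finite \'etale Galois covering $Y\to U$ with group $\Delta$. Let $e$ be the index in $\Delta$ of the image of the geometric fundamental group, and let $\Delta_n\subset\Delta$ be the set of elements of degree $n$ modulo $e$.

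We write $\varphi$ for the $q$-Frobenius endomorphism of $Y$. If $y$ is a closed point of $Y$ above $x$, we let $\delta_y\in\Delta$ denote its geometric Frobenius element, so that the geometric points above $y$ are fixed by $\delta_y\varphi^{\deg x}$. For $h\in\OO(Y)$, $\delta\in\Delta$, and $n\geq1$ we set
$$
s_n(\delta,h)=\sum_{\substack{z\in Y(\overline{\FF})\\ \delta\varphi^n(z)=z}}h(z)\in\FF.
$$

Let $\OO'\subset\OO(Y)$ be the integral closure of $\OO(X)$. Choose a $\Delta$-stable $\FF$-subspace of $\OO(Y)$ of finite dimension which contains generators of each of the algebras $\OO(X)$, $\OO'$, and $\OO(Y)$. It defines a closed embedding $Y\subset\mathbb{A}^b$, equivariant for a linear action of $\Delta$. We measure the degree of a function on $Y$ with respect to this embedding.

\begin{lem}\label{lem:periodic}
There are integers $n_1,N\geq1$ such that for all $m\geq1$, all $h$ of degree at most $q^m$, and all $\delta\in\Delta$,
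$$
s_{n+N}(\delta,h)=s_n(\delta,h)\qquad\text{for $n\geq m+n_1$.}
$$
\end{lem}
\begin{proof}
We use the following theorem of Fulton \cite{Fulton}. Let $S$ be a projective scheme over $\FF_{q^n}$ and let $\theta$ be a $q^n$-linear endomorphism of a coherent sheaf $\mathcal{M}$ on $S$. Then
$$
\sum_{z\in S(\FF_{q^n})}\tr(\theta\mid\mathcal{M}\otimes k(z))=\sum_i(-1)^i\tr(\theta\mid\HF^i(S,\mathcal{M})).
$$

Let $\overline{Y}$ be the closure of $Y$ in $\mathbb{P}^b$ and let $I$ be the invertible ideal of its hyperplane section at infinity. If $\deg h\leq q^n-2$, then $hI^{q^n}\subset I^2$, and we claim that
\begin{equation}\label{eqn:Fulton}
s_n(\delta,h)=\sum_i(-1)^i\tr\big(h\circ(\varphi^n)^*\circ\delta^*\mid\HF^i(\overline{Y},I)\big).
\end{equation}
Indeed, by Lang's theorem there is a linear change of the coordinates of $\mathbb{A}^b$ over $\overline{\FF}$ after which $\delta\varphi^n$ is the Frobenius endomorphism of a model $S$ of $\overline{Y}$ over $\FF_{q^n}$. Both sides of \eqref{eqn:Fulton} extend to $\overline{\FF}$-linear functions of $h$, so we may assume that $h$ is defined on this model. Apply Fulton's theorem to $\theta(f)=hf^{q^n}$ on $I$. A fixed point $z$ in $Y$ contributes $h(z)$. The fixed points at infinity contribute $0$, because $\theta(I)\subset I^2$. This proves the claim.

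Let $\Phi$ be the endomorphism of the finite group $\bigoplus_i\HF^i(\overline{Y},I)$ given by $\varphi^*$ followed by the inclusion $I^q\subset I$. The sequence of its powers is eventually periodic. Suppose that $\deg h\leq q^m$ and $n\geq m+1$. Then $\deg h\leq q^{m+1}-2$, and $h\circ(\varphi^n)^*$ factors as
$$
\HF^i(I)\xrightarrow{\ \Phi^{n-m-1}\ }\HF^i(I)\xrightarrow{\ (\varphi^{m+1})^*\ }\HF^i(I^{q^{m+1}})\xrightarrow{\ h\ }\HF^i(I).
$$
Only the first arrow depends on $n$, and the lemma follows from \eqref{eqn:Fulton}.
\end{proof}

Let $M$ be a finite $\FF_p[\pi]$-module on which $\pi_1(U)$ acts through $\Delta$. Suppose that we are given finite $\FF_p$-vector spaces $C_n$, depending only on $n$ modulo $e$, and linear maps $\lambda_\delta\colon M\to C_n$ for $\delta\in\Delta_n$, such that
\begin{equation}\label{eqn:lambda}
\lambda_{\sigma\delta\sigma^{-1}}(\sigma\mu)=\lambda_\delta(\mu)\quad(\sigma\in\Delta,\ \mu\in M),\qquad
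C_n=\sum_{\delta\in\Delta_n}\lambda_\delta(M).
\end{equation}
For $c\in\ZF^1(\pi,M)$ we set
\begin{equation}\label{eqn:t}
t_n(c)=\sum_{\substack{x\in U,\ j\geq1\\ j\deg x=n}}\lambda_{\Frob_x^j}\big(c(\Frob_x)\big)\in C_n.
\end{equation}
By \eqref{eqn:lambda}, the map $\lambda_{\Frob_x^j}$ kills $(\Frob_x-1)M$. Hence each summand depends only on $x$, $j$, and the class of $c$.

\begin{prop}\label{prop:mod p}
The image of $t=(t_n)\colon\ZF^1(\pi,M)\to\prod_{n\geq1}C_n$ contains a subspace of finite codimension in $\bigoplus_{n\geq1}C_n$.
\end{prop}
\begin{proof}
For $h\in\OO'$ let $a_h\colon\pi_1(Y)\to\FF_p$ be the Artin--Schreier character, normalised by $a_h(\Frob_y)=\Tr_{k(y)/\FF_p}h(y)$. For $\mu\in M$ consider
$$
c_{h,\mu}=\cores_{Y/U}(a_h\otimes\mu)\in\HF^1(\pi_1(U),M).
$$
This class comes from $\HF^1(\pi,M)$. To see this, let $Y_1\to X$ be the \'etale covering cut out by $M$. The corestriction of $a_h$ to $Y_1\times_XU$ is the Artin--Schreier character of the trace of $h$. This trace is regular on $Y_1$, since $h$ is integral over $\OO(X)$ and $Y_1$ is normal.

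For a procyclic group $\widehat{\Int}$, the first cohomology of a finite module is the module of coinvariants, and corestriction from an open subgroup is the natural projection. The double coset formula and \eqref{eqn:lambda} therefore give
$$
\lambda_{\Frob_x^j}\big(c_{h,\mu}(\Frob_x)\big)=\sum_{y\mid x}\Tr_{k(y)/\FF_p}(h(y))\,\lambda_{\delta_y^j}(\mu).
$$
Summing over $x$ and $j$, we obtain
\begin{equation}\label{eqn:t via s}
t_n(c_{h,\mu})=\sum_{\delta\in\Delta_n}\Tr_{\FF/\FF_p}\big(s_n(\delta,h)\big)\,\lambda_\delta(\mu).
\end{equation}

By the Chebotarev density theorem there is $n_0$ such that for $n\geq n_0$ every $\delta\in\Delta_n$ is of the form $\delta_y$, with $y$ above a point $x\in U$ of degree exactly $n$. Fix such $n$, $\delta$, $x$, and $y$, and let $z_1,\dots,z_s$ be the chosen generators of $\OO(X)$. We define three functions.

For every $n'$ with $1\leq n'<n$, one of the functions $z_i^{q^{n'}}-z_i$ does not vanish at $x$. The product $h_1$ of one such function for each $n'$ has degree at most $q^n$. It vanishes at all points of degree less than $n$, but not at $x$.

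Next, the indicator function of the set of geometric points above $x$ in $\FF_{q^n}^s$ is given by a polynomial $h_2\in\FF[z_1,\dots,z_s]$ of degree at most $sq^n$.

Finally, the fibre of $Y$ above $x$ is a reduced scheme of length $n|\Delta|$ over $\FF$. Every function on it is the restriction of a polynomial of degree less than $n|\Delta|$ in the generators of $\OO'$, since the filtration by degree increases strictly until it is exhaustive. We may thus choose such a polynomial $h_3$ so that $h=h_1h_2h_3$ vanishes at the other points of the fibre and satisfies $\Tr_{k(y)/\FF_p}h(y)=1$.

We then have
\begin{equation}\label{eqn:triangular}
t_{n'}(c_{h,\mu})=0\quad(n'<n),\qquad t_n(c_{h,\mu})=\lambda_\delta(\mu),\qquad\deg h\leq q^{n+n_2},
\end{equation}
with a constant $n_2$ independent of $n$ and $\delta$.

For $m\geq n_0$, let $S_m$ be the span of all sequences $t(c_{h,\mu})$ obtained in this way with $n_0\leq n\leq m$. By \eqref{eqn:lambda} and \eqref{eqn:triangular},
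$$
\dim S_m\geq\sum_{n=n_0}^m\dim C_n.
$$
We may assume that $e$ divides the period $N$ of Lemma~\ref{lem:periodic}. Set $n_3=n_1+n_2$. By that lemma and \eqref{eqn:t via s}, every element of $S_m$ has period $N$ from the index $m+n_3$ on. It is therefore supported in degrees less than $m+n_3$ as soon as $N$ specified entries vanish. Hence the image of $t$ meets $\bigoplus_{n<m+n_3}C_n$ in a subspace of codimension at most
$$
(n_0+n_3+N)\max_n\dim C_n.
$$
This bound does not depend on $m$, and the proposition follows.
\end{proof}

\section{\texorpdfstring{$L$}{L}-functions of infinitesimal deformations}\label{sec:derivative}

We first recall the result of Emerton and Kisin in the form in which we use it. Let $\Lambda$ be a commutative complete local noetherian $\Int_p$-algebra with maximal ideal $\mathfrak{m}$ and finite residue field of characteristic $p$. For a lisse sheaf $W$ of finite free $\Lambda$-modules on $U$ set
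$$
P(W,T)=\det\big(1-\Frob T\mid\RDer\Gamma_c(U_{\overline{\FF}},W)\big)^{-1},\qquad Q(W,T)=L(W,T)/P(W,T).
$$
Then
\begin{equation}\label{eqn:EK}
Q(W,T)\in1+\mathfrak{m}T\talg{\Lambda},
\end{equation}
and $Q$ is multiplicative in exact sequences and commutes with changes of the ring $\Lambda$ \cite[Cor.~1.8]{EK}, \cite[Thm.~4.1]{Witte}. For a scheme of dimension $0$ we have $Q=1$. Hence, on a curve, $Q$ does not change if we remove finitely many points.

For the rest of this section we fix a dense affine open $U\subset X$, a continuous homomorphism $\tau\colon\pi_1(U)\to A$ to a finite group, and $\rho\in\Hom(\pi,G)$ such that $\rho(\gpi)$ is open. Let $H$ be the image of
$$
\widetilde{\rho}=(\rho,\tau)\colon\pi_1(U)\to G\times A
$$
and let $\overline{H}$ be the image of the geometric fundamental group. Both are open in $G\times A$, and the degree induces an isomorphism $H/\overline{H}\cong\Int/e\Int$ for some $e$.

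We identify $G_k$ with $G_k\times\{1\}$. After shrinking $\lie$ we may assume that $G_0\subset\overline{H}$. By the Frattini property, the groups $H$ and $\overline{H}$ and the map $\deg\colon H\to\Int/e\Int$ are then unchanged if we replace $\rho$ by any $\rho'\equiv\rho\pmod{G_1}$.

For a representation $W$ of $H$, an automorphism $\sigma\in\Gal(\Qbar/\Rat_p)$, and an $e$-th root of unity $\zeta$ we set $W^{\sigma,\zeta}=\sigma W\otimes\zeta^{\deg}$. We call these representations \emph{equivalent} to $W$. Note that
\begin{equation}\label{eqn:symmetry}
Q(W^{\sigma,\zeta}\circ\widetilde{\rho},T)=(\sigma Q)(W\circ\widetilde{\rho},\zeta T),
\end{equation}
with $\sigma$ acting on the coefficients. We therefore introduce
\begin{align*}
B_n(W)&=\{a\in\Qbar\colon\zeta^n\sigma(a)=a\text{ whenever }W^{\sigma,\zeta}\cong W\},\\
\BB(W)&=\Big\{\sum_{n\geq0}a_nT^n\colon a_n\in B_n(W),\ a_n\to0\Big\}.
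\end{align*}
If $W$ is defined over the finite extension $E/\Rat_p$, then $\BB(W)$ is a closed $\Rat_p$-subalgebra of $\talg{E}$. By \eqref{eqn:EK} and \eqref{eqn:symmetry}, it contains $Q(W\circ\widetilde{\rho},T)$ and its inverse.

Now fix pairwise inequivalent irreducible representations $W_1,\dots,W_r$ of $H$ with infinite image. We set
$$
B_n=\prod_iB_n(W_i),\qquad\BB=\prod_i\BB(W_i),\qquad Q(\rho)=\big(Q(W_i\circ\widetilde{\rho},T)\big)_i\in\BB^\times,
$$
and equip $\BB$ with the Gauss norm. Choose a finite Galois extension $E/\Rat_p$ which contains the $e$-th roots of unity and over which all $W_i$ are defined. For $g\in H$ of degree $n$ and $\xi\in\Lie G$ we set
$$
\lambda_g(\xi)=\big(\tr(dW_i(\xi)W_i(g))\big)_i\in B_n,
$$
where $dW_i$ is the derived representation of $\Lie H=\Lie G$.

\begin{lem}\label{lem:span}
The vectors $\lambda_g(\xi)$ with $\deg g\equiv n\pmod e$ span $B_n$ over $\Rat_p$.
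\end{lem}
\begin{proof}
Let $\mathcal{W}$ be the finite set of isomorphism classes equivalent to one of the $W_i$, and let
$$
S_n=\{a\in E^{\mathcal{W}}\colon a_{W\otimes\zeta^{\deg}}=\zeta^na_W\text{ for all $W$ and $\zeta$}\}.
$$
This space is stable under the semilinear action $(\sigma a)_W=\sigma(a_{\sigma^{-1}W})$ of $\Gal(E/\Rat_p)$. Projection to the coordinates $W_1,\dots,W_r$ identifies its invariants with $B_n$. Under this identification $\lambda_g(\xi)$ becomes the vector with coordinates
$$
\lambda_g(\xi)_W=\tr(dW(\xi)W(g)).
$$
By Galois descent, it suffices to show that these vectors span $S_n$ over $E$.

Suppose that $\sum_Wb_W\lambda_g(\xi)_W=0$ for all $\xi$ and all $g$ of degree $n$. Set $b'_W=\sum_\zeta\zeta^{-n}b_{W\otimes\zeta^{-\deg}}$. For every $g\in H$ we then have
$$
\sum_Wb'_W\tr(dW(\xi)W(g))=\Big(\sum_\zeta\zeta^{\deg g-n}\Big)\sum_Wb_W\lambda_g(\xi)_W=0.
$$
The $W\in\mathcal{W}$ are absolutely irreducible and pairwise nonisomorphic, so $H$ spans $\prod_W\End(W)$. Hence $b'_W\,dW(\xi)=0$ for all $W$ and $\xi$. As $W$ has infinite image, $dW\neq0$, and so $b'=0$. For $a\in S_n$ we conclude that $e\sum_Wb_Wa_W=\sum_Wb'_Wa_W=0$.
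\end{proof}

Choose $H$-stable $\OO_E$-lattices in the $W_i$, which we denote by the same letters. After shrinking $\lie$ again, we may assume that $dW_i(\lie)\subset p^2\End_{\OO_E}(W_i)$ and that $W_i(\exp\xi)=\exp(dW_i(\xi))$ for $\xi\in\lie$. Then
\begin{equation}\label{eqn:first order}
W_i(\exp(p^k\xi))\equiv1+p^kdW_i(\xi)\pmod{p^{2k}}.
\end{equation}
For $c\in Z(\rho)$ let $W_{i,c}$ be the representation
$$
\gamma\mapsto\big(1+\eps\,dW_i(c(\gamma))\big)W_i(\widetilde{\rho}(\gamma))
$$
of $\pi_1(U)$ over $\OO_E[\eps]$, where $\eps^2=0$. We define $D_\rho(c)\in(T\talg{\OO_E})^r$ by
$$
\big(Q(W_{i,c},T)\big)_i=Q(\rho)\big(1+\eps D_\rho(c)\big).
$$

\begin{lem}\label{lem:derivative}
Let $k\geq1$.
\begin{enumerate}
\item If $\rho'$ satisfies \eqref{eqn:modification}, then $Q(\rho')\equiv Q(\rho)(1+p^kD_\rho(c))\pmod{p^{2k}}$.
\item If $\rho'\equiv\rho\pmod{G_k}$, then $Q(\rho')\equiv Q(\rho)\pmod{p^k}$. If, moreover, $c'\in Z(\rho')$ is congruent to $c$ modulo $p^k$, then $D_{\rho'}(c')\equiv D_\rho(c)\pmod{p^k}$.
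\item $D_\rho$ extends to a continuous linear map $Z(\rho)[1/p]\to\BB$.
\end{enumerate}
\end{lem}
\begin{proof}
By \eqref{eqn:first order}, the reduction of $W_i\circ\widetilde{\rho}'$ modulo $p^{2k}$ in (1) is the base change of $W_{i,c}$ along $\OO_E[\eps]\to\OO_E/p^{2k}$, $\eps\mapsto p^k$. This gives (1). In (2), the sheaves in question agree modulo $p^k$.

For $c_1,c_2\in Z(\rho)$, form the analogous representation over $\OO_E[\eps_1,\eps_2]/(\eps_1,\eps_2)^2$ and specialise $\eps_j\mapsto a_j\eps$ with $a_j\in\Int_p$. This shows that $D_\rho$ is linear. It is bounded by definition. Letting $k$ tend to infinity in (1) exhibits $D_\rho(c)$ as a limit of elements $p^{-k}(Q(\rho')/Q(\rho)-1)$ of $\BB$.
\end{proof}

The last description also shows that $D_\rho$ does not depend on the lattices chosen.

\begin{prop}\label{prop:cokernel}
The image of $D_\rho\colon Z(\rho)[1/p]\to\BB$ has finite codimension.
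\end{prop}
\begin{proof}
Write
\begin{align*}
\big(L(W_{i,c},T)/L(W_i\circ\widetilde{\rho},T)\big)_i&=1+\eps\,t(c),\\
\big(P(W_{i,c},T)/P(W_i\circ\widetilde{\rho},T)\big)_i&=1+\eps\,w(c),
\end{align*}
so that $D_\rho=t-w$. Differentiating the Euler product, we find that the coefficient of $T^n$ in $t(c)$ is
\begin{equation}\label{eqn:Euler}
\sum_{j\deg x=n}\lambda_{\widetilde{\rho}(\Frob_x)^j}\big(c(\Frob_x)\big).
\end{equation}
In particular, $t$ and $w$ are linear and their values have coefficients in $\OO_E^r$.

We claim that $w$ has finite rank. Write $P_{ij}(T)=\det(1-\Frob T\mid\HF^j_c(U_{\overline{\FF}},W_i\circ\widetilde{\rho})[1/p])$. The perfect complex $\RDer\Gamma_c(U_{\overline{\FF}},W_{i,c})[1/p]$ over the local ring $E[\eps]$ is represented by a bounded complex of finite free modules whose differentials vanish modulo $\eps$. Represent $\Frob$ by an endomorphism of this complex. Modulo $\eps$, its $j$-th term is the $j$-th cohomology group of $W_i\circ\widetilde{\rho}$. Hence the determinant of $1-\Frob T$ on this term is $P_{ij}+\eps R_{ij}$ with $\deg R_{ij}\leq\deg P_{ij}$. The $i$-th component of $w(c)$ is the alternating sum of the $R_{ij}/P_{ij}$. It thus lies in a space of finite dimension which does not depend on $c$, as claimed.

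It follows that $w(Z(\rho))$ is a finite free $\Int_p$-module. So $Z_0=\ker w$ is a direct summand of $Z(\rho)$ with a complement of finite rank. It is $p$-adically complete, and $t=D_\rho$ on $Z_0$.

Let $B_n^\circ$ be the $\Int_p$-span of the $\lambda_g(\lie)$ with $\deg g\equiv n\pmod e$. By Lemma~\ref{lem:span}, it is a lattice in $B_n$. Let $\BB^\circ$ be the set of series in $\BB$ without constant term whose $n$-th coefficient lies in $B_n^\circ$ for all $n$. Then $\BB^\circ$ is $p$-adically complete, $\BB^\circ[1/p]$ has finite codimension in $\BB$, and
$$
\BB^\circ/p\BB^\circ=\bigoplus_{n\geq1}C_n,\qquad C_n=B_n^\circ/pB_n^\circ.
$$
By \eqref{eqn:Euler}, we have $D_\rho(Z_0)\subset\BB^\circ$.

For large $k$, the map $\lie/p\lie\to C_n$ induced by $\lambda_g$ depends only on the image of $g$ in $\Delta=H/G_k$. These maps satisfy \eqref{eqn:lambda} with $M=\lie/p\lie$, and \eqref{eqn:Euler} reduces to \eqref{eqn:t}. By Lemma~\ref{lem:lifting}(1), the image of $Z_0$ in $\ZF^1(\pi,\lie/p\lie)$ has finite codimension. Prop.~\ref{prop:mod p} now shows that the image of $D_\rho(Z_0)$ in $\BB^\circ/p\BB^\circ$ has finite codimension. By successive approximation, $\BB^\circ$ is the sum of $D_\rho(Z_0)$ and a finitely generated $\Int_p$-module.
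\end{proof}

\section{The construction of coverings with given unit \texorpdfstring{$L$}{L}-functions}\label{sec:construction}

We keep the notation of Section~\ref{sec:derivative}. Fix $u=(u_1,\dots,u_r)\in\BB^\times$ with $u_i(0)=1$ and set $R(\rho)=Q(\rho)/u$. The $u_i$ and their inverses have coefficients in $\OO_E$. For $d=(d_1,\dots,d_r)$ we write
$$
\BB=\BB_{\leq d}\oplus\BB_{>d},
$$
where $\BB_{\leq d}$ consists of the tuples whose $i$-th entry is a polynomial of degree at most $d_i$, and $\BB_{>d}$ of those whose $i$-th entry has only terms of degree greater than $d_i$. Let $\mathrm{pr}_d$ denote the projection onto $\BB_{>d}$.

\begin{defn}
We call $\rho$ a \emph{regular solution} for $(W_i,u_i,d_i)_{i\leq r}$ if $\mathrm{pr}_dR(\rho)=0$ and the map
$$
A_{\rho,d}\colon Z(\rho)[1/p]\to\BB_{>d},\qquad c\mapsto\mathrm{pr}_d\big(R(\rho)D_\rho(c)\big),
$$
is surjective. For $r=0$ there is no condition.
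\end{defn}

\begin{prop}\label{prop:step}
Assume that $\rho$ is a regular solution for $(W_i,u_i,d_i)_{i\leq r-1}$. Then every neighbourhood of $\rho$ contains a regular solution for $(W_i,u_i,d_i)_{i\leq r}$, with the same $d_1,\dots,d_{r-1}$ and a suitable $d_r$.
\end{prop}
\begin{proof}
We first choose $d_r$. Let $J\subset\BB$ be the sum of $R(\rho)D_\rho(Z(\rho)[1/p])$ and the spaces $\BB(W_i)_{\leq d_i}$ for $i<r$. Since $R(\rho)$ is a unit, $J$ has finite codimension by Prop.~\ref{prop:cokernel}. Being the image of a Banach space under a continuous map, it is therefore closed. By the regularity assumption, $\BB(W_r)$ maps onto $\BB/J$. The polynomials are dense in $\BB(W_r)$, so the same holds for $\BB(W_r)_{\leq d_r}$ if $d_r$ is large. For such $d_r$ the map $A_{\rho,d}$ is surjective. By the open mapping theorem there is an integer $a\geq0$ with
\begin{equation}\label{eqn:open}
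\{b\in\BB_{>d}\colon|b|\leq|p|^a\}\subset A_{\rho,d}(Z(\rho)).
\end{equation}
This inclusion remains true, with the same $a$, if we increase $d_r$.

Let $k>a$ be arbitrarily large. The coefficients of $R(\rho)$ tend to $0$, and the first $r-1$ components of $\mathrm{pr}_dR(\rho)$ vanish. So we may increase $d_r$ until
$$
|\mathrm{pr}_dR(\rho)|\leq|p|^{k+a}.
$$
From now on $d$ is fixed.

Next, \eqref{eqn:open} holds for every $\rho'\equiv\rho\pmod{G_k}$ in place of $\rho$. Indeed, let $|b|\leq|p|^a$ and write $b=A_{\rho,d}(c)$ with $c\in Z(\rho)$. By Lemma~\ref{lem:lifting}(1) there is $c'\in Z(\rho')$ congruent to $c$ modulo $p^k$. By Lemma~\ref{lem:derivative}(2), we have $b=A_{\rho',d}(c')+pb'$ with $|b'|\leq|p|^{k-1}\leq|p|^a$. We repeat this with $b'$ and sum the resulting series.

We now construct homomorphisms $\rho_j$ for $j\geq k$, starting with $\rho_k=\rho$, such that
$$
\rho_{j+1}\equiv\rho_j\pmod{G_j},\qquad|\mathrm{pr}_dR(\rho_j)|\leq|p|^{j+a}.
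$$
Given $\rho_j$, use \eqref{eqn:open} for $\rho_j$ to choose $c\in Z(\rho_j)$ with $A_{\rho_j,d}(c)=-p^{-j}\mathrm{pr}_dR(\rho_j)$. Let $\rho_{j+1}\equiv\exp(p^jc)\rho_j\pmod{G_{2j}}$ as in \eqref{eqn:modification}. Lemma~\ref{lem:derivative}(1) gives
$$
|\mathrm{pr}_dR(\rho_{j+1})|\leq|p|^{2j}\leq|p|^{j+1+a},
$$
as required. The limit $\rho'$ of the $\rho_j$ is congruent to $\rho$ modulo $G_k$. It satisfies $\mathrm{pr}_dR(\rho')=0$ by Lemma~\ref{lem:derivative}(2), and it is regular by \eqref{eqn:open} for $\rho'$.
\end{proof}

\begin{thm}\label{thm:prescribed}
Let $V_i$, $E_i$, and $u_i$ be as in Theorem~\ref{thm:A}. For every $\rho_0\in\Sigma$ and every open normal subgroup $N\subset G$ there exists $\rho\in\Sigma$ with $\rho\equiv\rho_0\pmod N$ such that $Q(V_i\circ\rho,T)/u_i(T)$ is a polynomial for all $i$.
\end{thm}
\begin{proof}
We take $U=X$ and $A=1$. Then $H=\overline{H}=G$ and $e=1$. So the $V_i$ are pairwise inequivalent and $\BB(V_i)=\talg{E_i}$.

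Choose open normal subgroups $N\cap G_1\supset N_1\supset N_2\supset\cdots$ with trivial intersection. By Prop.~\ref{prop:step} we successively find integers $d_r$ and homomorphisms $\rho_r\equiv\rho_{r-1}\pmod{N_r}$ such that $\rho_r$ is a regular solution for $(V_i,u_i,d_i)_{i\leq r}$. Let $\rho\in\Sigma$ be their limit. For fixed $i$, the series $Q(V_i\circ\rho,T)/u_i(T)$ is a limit of polynomials of degree at most $d_i$, and hence is one itself.
\end{proof}

\begin{thm}\label{thm:rational}
Let $\mathcal{V}$ be a countable set of representations of $G$. For every $\rho_0\in\Hom(\pi,G)$ and every open normal subgroup $N\subset G$ there exists $\rho\equiv\rho_0\pmod N$ with properties \textup{(1)} and \textup{(2)} of Theorem~\ref{thm:B}.
\end{thm}
\begin{proof}
By Lemma~\ref{lem:large image} we may assume, after changing $\rho_0$ and shrinking $N$, that every homomorphism congruent to $\rho_0$ modulo $N$ has property (1).

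There are only countably many pairs $(V,\tau)$ as in (2). Enumerate them as $(V_s,\tau_s)$. Let $U_s\subset X$ be the open subscheme on which $\tau_1,\dots,\tau_s$ are unramified; thus $U_s=X$ unless $X$ is a curve. In the latter case, the rationality of an $L$-function is not affected by passing to $U_s$. Choose open normal subgroups $N\supset N_1\supset N_2\supset\cdots$ with trivial intersection.

We construct homomorphisms $\rho_s\equiv\rho_{s-1}\pmod{N_s}$. Write $H_s$ for the image of $\pi_1(U_s)$ under $(\rho_s,\tau_1,\dots,\tau_s)$. Along with $\rho_s$ we construct a growing finite list $(W_i,d_i)_{i\leq r_s}$ with the following properties:
\begin{enumerate}
\item[(a)] the $W_i$ are pairwise inequivalent irreducible representations of $H_s$ with infinite image;
\item[(b)] each irreducible constituent with infinite image of the representation $V_s\otimes\tau_s$ of $H_s$ is equivalent to one of the $W_i$;
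\item[(c)] $\rho_s$ is a regular solution for $(W_i,1,d_i)_{i\leq r_s}$.
\end{enumerate}
We start with the empty list. Assume that stage $s-1$ is complete, and let $H'$ be the image of $(\rho_{s-1},\tau_1,\dots,\tau_s)$. It maps onto $H_{s-1}$ with finite kernel, and we pull the $W_i$ back to $H'$.

If $\sigma W_i\otimes\zeta^{\deg}\cong W_j$ on $H'$, then $\zeta^{\deg}$ is trivial on this kernel, so the same relation holds on $H_{s-1}$. Hence the $W_i$ remain inequivalent and the algebras $\BB(W_i)$ do not change. The passage from $U_{s-1}$ to $U_s$ changes neither $Q$ nor its derivative. So $\rho_{s-1}$ is still a regular solution.

We add representatives for the missing classes of constituents of $V_s\otimes\tau_s$ to the list, one at a time, and apply Prop.~\ref{prop:step} each time. If the neighbourhoods are small enough, the resulting $\rho_s$ is congruent to $\rho_{s-1}$ modulo $N_s$, and $H_s=H'$ with the same degree map. This completes stage $s$.

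Let $\rho$ be the limit of the $\rho_s$ and fix $s$. The map $\widetilde{\rho}=(\rho,\tau_1,\dots,\tau_s)$ takes values in $H_s$ and is compatible with its degree map, because this holds for all $\rho_{s'}$ with $s'\geq s$. For $i\leq r_s$, the series $Q(W_i\circ\widetilde{\rho},T)$ is a limit of polynomials of degree at most $d_i$, so it is a polynomial. By (b) and \eqref{eqn:symmetry}, every constituent of $V_s\otimes\tau_s$ with infinite image has a rational $L$-function. The remaining constituents have finite image, and their $L$-functions are rational by Grothendieck's theorem on Artin $L$-functions. Multiplying, we obtain (2).
\end{proof}

\section{Meromorphy, rationality, and the values at Tate twists}\label{sec:applications}

We now prove the three parts of Theorem~\ref{thm:C}. Throughout, we assume that $\Sigma$ is not empty, and $V$ denotes an irreducible representation of $G$ with infinite image.

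\begin{cor}
The set of $\rho\in\Sigma$ for which $L(V\circ\rho,T)$ is meromorphic on some disc of radius greater than $1$ is dense and meagre.
\end{cor}
\begin{proof}
Density follows from Theorem~\ref{thm:prescribed} with $u=1$.

If $L(V\circ\rho,T)$ is meromorphic on such a disc, then so is $Q(V\circ\rho,T)=\sum_nQ_n(\rho)T^n$. As it has no poles on the closed unit disc, it converges on a disc of radius greater than $1$. Hence $\rho$ lies in one of the sets
$$
F_m=\{\rho\in\Sigma\colon v_p(Q_n(\rho))\geq n/m-m\text{ for all }n\},\qquad m\geq1,
$$
which are closed by Lemma~\ref{lem:derivative}(2).

Apply Theorem~\ref{thm:prescribed} with $u=1+\sum_{j\geq1}p^jT^{2^j}$, whose radius of convergence is $1$. We obtain a dense set of $\rho$ with $Q(V\circ\rho,T)=uf$, where $f$ is a polynomial without zeros on the closed unit disc. Since $1/f$ converges on a larger disc and $u$ does not, none of these $\rho$ lies in any $F_m$. So the $F_m$ are nowhere dense.
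\end{proof}

\begin{cor}\label{cor:zeros}
Let $m\geq1$. For a dense set of $\rho\in\Sigma$, the function $L(V\circ\rho,T)$ is rational and vanishes to order at least $m$ at $T=q^{-1},\dots,q^{-m}$.
\end{cor}
\begin{proof}
Apply Theorem~\ref{thm:prescribed} with $u=\prod_{r=1}^m(1-q^rT)^m$. The Frobenius is an automorphism of the integral \'etale cohomology, so the zeros and poles of the cohomological factor $P(V\circ\rho,T)$ have absolute value $1$. They cannot cancel the zeros of $u$.
\end{proof}

\begin{rem}\label{rem:Milne}
Milne's formula \cite{Milne} describes the $p$-part of the leading term at $q^{-r}$ by a power of $q$ and by the cohomology of $\Int_p(r)=W\Omega^r_{\log}[-r]$. In particular, it allows no zero or pole at $q^{-r}$ if this cohomology vanishes. For $r>\dim X$ the sheaf $W\Omega^r_{\log}$ is zero, and so is its tensor product with any $p$-adic sheaf. Corollary~\ref{cor:zeros} nevertheless produces zeros of arbitrarily high order at these points, for sheaves with rational $L$-function which agree with a given $V\circ\rho_0$, $\rho_0\in\Sigma$, to any prescribed precision. This happens already for $G=\Int_p$ and $V$ of rank one. A positive answer to the problem at the end of \cite{Witte} must therefore restrict the class of sheaves, and rationality of the $L$-function is not a sufficient restriction.
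\end{rem}

It remains to see that the countability assumption in our theorems cannot be dropped. The following argument by interpolation is in the spirit of the non-rationality theorem of Liu and Wan \cite{LiuWan}.

\begin{prop}\label{prop:countable}
Let $X$ be a curve and let $\kappa\colon\pi\to\Int_p$ be a continuous homomorphism with $\kappa(\gpi)=\Int_p$. For $s\in p\Int_p$ let $\chi_s(\gamma)=(1+s)^{\kappa(\gamma)}$. Then $L(\chi_s,T)$ is rational for at most countably many $s$.
\end{prop}
\begin{proof}
Let $\sum_na_n(S)T^n\in\Int_p[[S]][[T]]$ be the $L$-function of the character $(1+S)^{\kappa}$. Suppose that the assertion is false. Then there is an integer $d$ such that, for infinitely many $s\in p\Int_p$, the function $L(\chi_s,T)$ is a quotient of two polynomials of degree at most $d$. For these $s$ the determinants
$$
h_n(S)=\det\big(a_{n+i+j}(S)\big)_{0\leq i,j\leq d},\qquad n\geq1,
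$$
vanish at $S=s$. By the Weierstrass preparation theorem, all $h_n$ are zero.

By class field theory, $\kappa$ is ramified at some point at infinity. The conductors at this point of the characters $\zeta^\kappa$, with $\zeta$ a root of unity of $p$-power order, tend to infinity with the order of $\zeta$. So we may choose $\zeta$ such that the Dirichlet $L$-function $L(\zeta^\kappa,T)$ is a polynomial of some degree $m>d$. But then
$$
h_{m-d}(\zeta-1)=\pm a_m(\zeta-1)^{d+1}\neq0,
$$
a contradiction.
\end{proof}

\begin{thm}
Let $X$ be a curve and let $\Sigma_{\mathrm{rat}}$ be the set of $\rho\in\Sigma$ such that $L(V'\circ\rho,T)$ is rational for every representation $V'$ of $G$. If $\Lie G$ is perfect, then $\Sigma_{\mathrm{rat}}$ is dense in $\Sigma$. Otherwise it is empty.
\end{thm}
\begin{proof}
Assume that $\Lie G$ is perfect. By Theorem~\ref{thm:rational} and the openness of $\Sigma$, it suffices to show that $G$ has only countably many irreducible representations $V'$. By Clifford theory, $V'$ is semisimple on every $G_k$, and so $dV'$ is semisimple. The radical of a perfect Lie algebra acts trivially on its simple modules. Hence $dV'$ factors through the semisimple quotient of $\Lie G$, which leaves countably many possibilities for it. For some $k$, the restriction of $V'$ to $G_k$ is the exponential of $dV'$. Then $V'$ is one of the finitely many constituents of the representation induced from this restriction. This proves the first assertion.

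If $\Lie G$ is not perfect, then some open subgroup $G'\subset G$ has a continuous surjection onto $\Int_p$. Let $\rho\in\Sigma$ and let $X'\to X$ be the covering corresponding to $G'$. It is geometrically connected, and its geometric fundamental group maps onto $\Int_p$. By Prop.~\ref{prop:countable} there is a character $\chi$ of $G'$ whose $L$-function on $X'$ is not rational. This is also the $L$-function of $(\operatorname{Ind}_{G'}^G\chi)\circ\rho$ on $X$, so $\rho\notin\Sigma_{\mathrm{rat}}$.
\end{proof}

We end by stating what has not been proved. The degrees of the polynomials in Theorems~\ref{thm:prescribed} and~\ref{thm:rational} are not controlled, and we do not know whether their coefficients can be made algebraic. It thus remains open whether rationality together with the degree bounds expected from a cohomology theory forces finite local monodromy. Moreover, our answer to the problem of the values at Tate twists is a negative one for general sheaves. The construction gives no formula for these values for sheaves of geometric origin.

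\end{document}
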